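\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A twisted Martens theorem and general direct images]{A twisted Martens theorem and the subbundles of general direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60; Secondary 14H51, 14H30}
\keywords{Vector bundle, direct image, covering, Segre invariant, twisted Brill--Noether locus}

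\begin{document}

\begin{abstract}
Let $W$ be a semistable vector bundle of rank $m$ on a smooth complex projective curve. We prove that the line bundles $L$ of a given degree with $H^0(W\otimes L)\ne0$ form a locus of dimension at most $\mu(W\otimes L)+(m-1)/2$. We apply this to the direct image $E$ of a general vector bundle under an arbitrary finite cover of a curve of genus $g\ge2$. If $E$ has rank $N$, its $k$-th Segre invariant is that of a general bundle, except for a number of degrees modulo $N$ bounded in terms of $k$ and $g$ only. Moreover, $E$ has no destabilizing subbundle of rank or corank at most $\frac13((g-1)N^2)^{1/3}$. Beauville's conjecture that $E$ is stable is not settled for the remaining ranks.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\ge2$, and let $\pi:Y\to X$ be a finite morphism of degree $n$ from a smooth connected curve. Direct images under such maps are a basic source of vector bundles on $X$. For cyclic \'etale covers they were studied by Narasimhan and Ramanan \cite{NR}, and Beauville, Narasimhan and Ramanan \cite{BNR} showed that a general vector bundle is the direct image of a line bundle under a suitable ramified cover. In 2000 Beauville \cite{B00} conjectured that, for every $\pi$, the direct image of a general vector bundle on $Y$ is stable; see also \cite[Conjecture 6.5]{B06}. He proved this for \'etale covers, for covers whose degree is small compared with the genus, and for line bundles $L$ with $|\chi(L)|<g+g^2/n$. Coskun, Larson and Vogt \cite{CLV} proved it for the general cover in each component of the Hurwitz space. Their argument degenerates the cover, so it does not apply to a given one. The conjecture is listed as open in \cite[Remark 6.7]{CLVsurvey}.

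In this paper we bound the degrees of the subbundles of a general direct image, with no hypothesis on the cover. The estimates do not depend on the ramification, the monodromy or the genus of $Y$.

There are two steps. The first takes place on a single curve. Given a vector bundle $W$ of rank $m$ on $Y$ and integers $d$ and $j\ge0$, consider the \textbf{twisted Brill--Noether locus}
$$B_d^j(W):=\{L\in\Pic^d(Y)\;:\;h^0(W\otimes L)>jm\}.$$

\vspace{5pt}
{\bf Theorem A} (Theorem \ref{th-martens}). {\it Let $W$ be a semistable bundle of rank $m$ on a curve $Y$ of genus $\gamma\ge1$. Every irreducible component $Z$ of $B^0_d(W)$ satisfies
$$\dim Z\le\mu(W)+d+\frac{m-1}{2}.$$
If $\mu(W)+d-j+\frac{m-1}2<\gamma$, every irreducible component of $B_d^j(W)$ has dimension at most $\mu(W)+d-2j+\frac{m-1}{2}$.}
\vspace{5pt}

For $W=\mathcal O_Y$ this is the inequality of Martens \cite{Martens}. Twisted Brill--Noether loci are studied systematically by Hitching, Hoff and Newstead \cite{HHN}, who construct components of the expected dimension when $W$ is general. Martens-type theorems for untwisted loci of higher rank bundles are given in \cite{ABH}. For arbitrary $W$ one can use the estimates of Popa and Roth \cite{PR} for Quot schemes, but there the coefficient of $d$ grows with the rank. Our application needs this coefficient to be $1$, and the error term to be independent of $\gamma$.

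The second step applies Theorem A to pullbacks of stable bundles on $X$. Recall that the \textbf{Segre invariants} of a bundle $E$ of rank $N$ are
$$s_k(E):=\min_F\,(k\deg E-N\deg F),\qquad 0<k<N,$$
where $F$ runs over the subbundles of rank $k$. The bundle $E$ is stable if and only if they are all positive. By a theorem of Hirschowitz \cite{Hirschowitz}, their largest possible value, which is taken by a general bundle, is the least integer which is at least $k(N-k)(g-1)$ and congruent to $k\deg E$ modulo $N$.

\vspace{5pt}
{\bf Theorem B} (Theorem \ref{th-slope} and Corollary \ref{cor-segre}). {\it Let $V$ be a general stable bundle of rank $r$ and degree $d$ on $Y$, and set $E:=\pi_*V$ and $N:=nr$. Every subbundle $F\subset E$ of rank $0<k<N$ satisfies
$$\mu(E)-\mu(F)\ge(g-1)\Big(1-\frac{k^2}{N}\Big)-\frac{k-1}{2N}.$$
Moreover, $s_k(E)$ equals the $k$-th Segre invariant of a general bundle of the same rank and degree, for all $d$ outside at most $k^2(k-1)(g-1)+\binom k2$ residue classes modulo $N$.}
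\vspace{5pt}

Thus the slope gap is asymptotically the largest possible one when $k=o(N^{1/2})$. For fixed $g$ and $k=o(N^{1/3})$, the invariant $s_k(E)$ is determined exactly for almost all degrees.

The inequality of Theorem B gives no positive gap once $k\ge N^{1/2}$. However, a subbundle of larger rank has subbundles of small rank whose degrees are controlled by Hirschowitz's theorem. This lets us go further. We call a subbundle $0\ne F\subsetneq E$ \textbf{destabilizing} if $\mu(F)\ge\mu(E)$.

\vspace{5pt}
{\bf Theorem C} (Theorems \ref{th-all-degrees} and \ref{th-most-degrees}). {\it Let $E$ be as in Theorem B.
\begin{enumerate}
\item The rank and the corank of a destabilizing subbundle of $E$ are both greater than $\frac13\big((g-1)N^2\big)^{1/3}$.
\item Let $K$ be an integer with $1\le K\le N/8$. For all $d$ outside at most
$$\frac{16000\,K^4}{(g-1)N^2}$$
residue classes modulo $N$, they are both greater than $K$.
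\end{enumerate}}
\vspace{5pt}

In particular, ranks and coranks up to any $K=o(N^{3/4})$ are excluded for almost all degrees. These results fall short of Beauville's conjecture, which requires all ranks to be excluded. We do not prove or disprove it in the ranges left by Theorem C.

The proof of Theorem A uses the sections of general twists of $W$, whose study goes back to Raynaud \cite{Raynaud}. We show that their number is a strictly convex function of the degree in the relevant range. The idea of combining convexity with the integrality of a generic rank is borrowed from the work of Derksen and Makam \cite{DM} on matrix semi-invariants. A related vanishing theorem, for twists by general bundles of large rank, was recently proved by Zhang \cite{Zhang}; it is not used here. The reduction to line bundles by an \'etale cover is due to Beauville \cite{B00}.

The paper has three further sections. In Section \ref{section-martens} we study general twists and prove Theorem A. In Section \ref{section-segre} we recall the facts that we need on Segre invariants and prove Theorem B. Section \ref{section-destabilizing} contains the proof of Theorem C.

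\section{General twists and twisted Brill--Noether loci}\label{section-martens}

All curves are smooth, connected and projective over $\mathbb C$. In this section $Y$ is a curve of genus $\gamma\ge1$ and $W$ is a vector bundle of rank $m\ge1$ on $Y$.

\subsection{The subbundle generated by a general twist}

Denote by $h^i_W(d)$ the value of $h^i(W\otimes L)$ for general $L\in\Pic^d(Y)$, and set
$$a_W(d):=h^0_W(d)-h^0_W(d-1).$$
For a line bundle $L$, let $A(L)\subset W$ be the saturation of the image of the evaluation map
$$H^0(W\otimes L)\otimes L^{-1}\to W.$$
This subbundle only depends on the isomorphism class of $L$. The inclusion $L\subset L(y)$ is generically an isomorphism, so
\begin{equation}\label{eq-inclusion}
A(L)\subset A(L(y))\quad\text{for every }y\in Y.
\end{equation}

\begin{lemma}\label{lemma-convex}
For each $d$ there is a dense open subset $U_d\subset\Pic^d(Y)$ on which $\rk A(L)=a_W(d)$. The function $a_W$ is non-decreasing, takes values in $\{0,\dots,m\}$ and satisfies
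\begin{equation}\label{eq-sum}
h^1_W(d-1)=\sum_{e\ge d}\big(m-a_W(e)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $U\subset\Pic^d(Y)$ be the open set where $h^0(W\otimes L)=h^0_W(d)$. After the choice of a Poincar\'e bundle, the spaces $H^0(W\otimes L)$ form a vector bundle on $U$. Hence the rank of
$$H^0(W\otimes L)\to(W\otimes L)_y$$
is lower semicontinuous on $U\times Y$. The kernel of this map is $H^0(W\otimes L(-y))$, and the morphism $\Pic^d(Y)\times Y\to\Pic^{d-1}(Y)$ sending $(L,y)$ to $L(-y)$ is surjective. Therefore the maximal rank is $a_W(d)$. We let $U_d$ be the projection to $U$ of the open set where it is attained.

Applying \eqref{eq-inclusion} to a general pair $(L,y)$ gives $a_W(d)\le a_W(d+1)$. Finally, Riemann--Roch gives $h^1_W(e-1)-h^1_W(e)=m-a_W(e)$. Since $h^1_W(e)=0$ for large $e$, summing over $e\ge d$ yields \eqref{eq-sum}.
\end{proof}

\begin{proposition}\label{prop-strict}
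Assume that $W$ is semistable. If $0<a_W(d)<m$, then $a_W(d+1)>a_W(d)$.
\end{proposition}

\begin{proof}
Suppose that $a_W(d)=a_W(d+1)=a$, with $0<a<m$. We first show that $A(L)$ does not depend on the general $L\in\Pic^d(Y)$.

Given a point $(L,y_1,z_1,\dots,y_\gamma,z_\gamma)$ of $\Pic^d(Y)\times Y^{2\gamma}$, define
$$L_0:=L,\qquad L_i':=L_{i-1}(y_i),\qquad L_i:=L_i'(-z_i)\qquad(1\le i\le\gamma).$$
On a dense open subset $T$, all the $L_i$ lie in $U_d$ and all the $L'_i$ lie in $U_{d+1}$. By \eqref{eq-inclusion},
$$A(L_{i-1})\subset A(L_i')\supset A(L_i).$$
On $T$ these are subbundles of the same rank, so they are equal. Thus $A(L_0)=A(L_\gamma)$. By Jacobi inversion the morphism $T\to\Pic^d(Y)\times\Pic^d(Y)$ given by $(L_0,L_\gamma)$ is dominant, so its image contains a dense open subset. Fixing a general $L_0$, we obtain a subbundle $A\subset W$ of rank $a$ such that $A(L)=A$ for general $L\in\Pic^d(Y)$.

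For such $L$ we have $H^0(A\otimes L)=H^0(W\otimes L)$, and these sections generate $A\otimes L$ generically. Lemma \ref{lemma-convex}, applied to $A$, shows that $a_A(d)=\rk A$. It follows that $a_A(e)=\rk A$ for all $e\ge d$, and so $h^1_A(d)=0$ by \eqref{eq-sum}. The exact sequence
$$0\to H^0(A\otimes L)\xrightarrow{\sim}H^0(W\otimes L)\to H^0((W/A)\otimes L)\to H^1(A\otimes L)=0$$
then gives $H^0((W/A)\otimes L)=0$. Hence
$$\chi(A\otimes L)>0\ge\chi((W/A)\otimes L).$$
This means that $\mu(A)>\mu(W/A)$, contradicting the semistability of $W$.
\end{proof}

\begin{corollary}\label{cor-generic}
If $W$ is semistable and $h^0_W(d)>0$, then $\gamma\le\mu(W)+d+\frac{m-1}2$.
\end{corollary}

\begin{proof}
We may assume that $d$ is the least integer with $h^0_W(d)>0$. Then $a_W(d)\ge1$, so Lemma \ref{lemma-convex} and Proposition \ref{prop-strict} give $a_W(d+i)\ge\min(i+1,m)$ for all $i\ge0$. By \eqref{eq-sum},
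$$h^1_W(d-1)\le(m-1)+(m-2)+\dots+1=\frac{m(m-1)}2.$$
On the other hand $h^0_W(d-1)=0$, so that $h^1_W(d-1)=m(\gamma-\mu(W)-d)$ by Riemann--Roch.
\end{proof}

\subsection{The twisted Martens theorem}

For an irreducible closed subset $Z\subset\Pic^d(Y)$ and $j\ge0$, write
$$Z\pm Y_j:=\{L(\pm D)\;:\;L\in Z,\ D\text{ effective of degree }j\}.$$
This is an irreducible closed subset of $\Pic^{d\pm j}(Y)$. The following fact is standard.

\begin{lemma}\label{lemma-sum}
One has $\dim(Z\pm Y_j)=\min(\dim Z+j,\gamma)$.
\end{lemma}

\begin{proof}
By induction it is enough to treat $j=1$, where the dimension grows by at most one. If it does not grow, then $Z\pm y=Z\pm Y_1$ for every $y\in Y$. Hence $Z$ is invariant under translation by all the classes $y-z$. These generate $\Pic^0(Y)$, so $Z=\Pic^d(Y)$.
\end{proof}

\begin{theorem}\label{th-martens}
Let $W$ be semistable and let $Z$ be an irreducible component of $B^j_d(W)$. Assume that $j=0$ or that $\mu(W)+d-j+\frac{m-1}2<\gamma$. Then
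$$\dim Z\le\mu(W)+d-2j+\frac{m-1}{2}.$$
\end{theorem}

\begin{proof}
First let $j=0$, and set $c:=\gamma-\dim Z$. Adding an effective divisor does not decrease the number of sections, so $Z+Y_c\subset B^0_{d+c}(W)$. By Lemma \ref{lemma-sum} we have $Z+Y_c=\Pic^{d+c}(Y)$, hence $h^0_W(d+c)>0$. Corollary \ref{cor-generic} gives
$$\gamma\le\mu(W)+d+c+\frac{m-1}2,$$
which is the required inequality.

Now let $j>0$. Subtracting a point decreases the number of sections by at most $m$, so $Z-Y_j\subset B^0_{d-j}(W)$. By Lemma \ref{lemma-sum} and the first case,
$$\min(\dim Z+j,\gamma)\le\mu(W)+d-j+\frac{m-1}2<\gamma.$$
The minimum is therefore $\dim Z+j$, and the theorem follows.
\end{proof}

\begin{remark}
The term $(m-1)/2$ cannot be replaced by an absolute constant. Raynaud \cite{Raynaud} constructs semistable bundles $W$ of rank $m=2^\gamma$ and slope $\gamma/2$ such that $B_0^0(W)=\Pic^0(Y)$. For these, $\dim B^0_0(W)-\mu(W)=\frac12\log_2m$. We do not claim that $(m-1)/2$ is optimal.
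\end{remark}

\section{Segre invariants of general direct images}\label{section-segre}

From now on $X$ is a curve of genus $g\ge2$, and $\pi:Y\to X$ is a finite morphism of degree $n$ from a curve of genus $\gamma$. We write
$$u:=g-1\ge1.$$

\subsection{Direct images and Hirschowitz's bound}

Let $V$ be a vector bundle of rank $r$ and degree $d$ on $Y$. Then $\pi_*V$ has rank $N=nr$, and the equality $\chi(\pi_*V)=\chi(V)$ gives
\begin{equation}\label{eq-degree}
\deg\pi_*V=d-r(\gamma-1)+Nu.
\end{equation}
By duality for finite morphisms,
\begin{equation}\label{eq-duality}
(\pi_*V)^*\cong\pi_*(V^*\otimes K_Y\otimes\pi^*K_X^{-1}).
\end{equation}
Thus the dual of a general direct image is again a general direct image. Since we work in characteristic zero, the pullback under $\pi$ of a semistable bundle is semistable \cite[Lemma 3.2.2]{HL}.

The Segre invariants are lower semicontinuous in families, by the properness of relative Quot schemes. We will use the following theorem of Hirschowitz \cite{Hirschowitz}; another proof of the bound is given in \cite{CH}.

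\begin{theorem}[Hirschowitz]\label{th-hirschowitz}
Let $F$ be a vector bundle of rank $k$ on $X$, and let $0<m<k$. Then $s_m(F)$ is at most the least integer which is at least $m(k-m)u$ and congruent to $m\deg F$ modulo $k$. Equality holds when $F$ is general.
\end{theorem}

The bound may be restated as follows: $F$ has a subbundle of rank $m$ and degree at least $e$, for every integer $e$ such that
\begin{equation}\label{eq-hirschowitz}
\frac em\le\mu(F)-u+\frac{um}{k}.
\end{equation}
In this form it also holds, trivially, for $m=k$.

\subsection{Subbundles with a bounded number of moduli}

\begin{proposition}\label{prop-moduli}
Let $\{F_s\}_{s\in S}$ be a family of semistable bundles of rank $m$ and slope $\nu$ on $X$, parametrized by a scheme $S$ of finite type and dimension $c$. Assume that for general $L\in\Pic^d(Y)$ there exists $s\in S$ with $\Hom(F_s,\pi_*L)\ne0$. Then
$$n\big(\mu(\pi_*L)-\nu\big)\ge nu+1-c-\frac{m-1}2.$$
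\end{proposition}

\begin{proof}
Consider the closed subset
$$I:=\{(s,L)\in S\times\Pic^d(Y)\;:\;\Hom(F_s,\pi_*L)\ne0\}.$$
It dominates $\Pic^d(Y)$, so $\dim I\ge\gamma$. By adjunction, its fibre over $s$ is $B^0_d(\pi^*F_s^*)$. The bundle $\pi^*F_s^*$ is semistable of slope $-n\nu$, so Theorem \ref{th-martens} gives
$$\gamma\le\dim I\le c+d-n\nu+\frac{m-1}2.$$
It remains to substitute $d=n\mu(\pi_*L)+\gamma-1-nu$, which is \eqref{eq-degree}. The genus $\gamma$ cancels.
\end{proof}

\begin{theorem}\label{th-slope}
Let $V$ be a general stable bundle of rank $r$ and degree $d$ on $Y$. Set $E:=\pi_*V$ and $N:=nr$. Every subbundle $F\subset E$ of rank $0<k<N$ satisfies
\begin{equation}\label{eq-slope}
\mu(E)-\mu(F)\ge u\Big(1-\frac{k^2}N\Big)-\frac{k-1}{2N}.
\end{equation}
\end{theorem}

\begin{proof}
First assume that $r=1$, so that $V=L$ is a line bundle and $N=n$. Every non-zero bundle contains a stable subbundle whose slope is at least its own. Since the right hand side of \eqref{eq-slope} decreases with $k$, it is enough to treat stable $F$.

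If a stable bundle $F$ of rank $k<N$ embeds in $\pi_*L$ for some $L\in\Pic^d(Y)$, then the semistable bundle $\pi^*F$ has a non-zero map to $L$. Hence $n\mu(F)\le d$. It follows that there are only finitely many possible pairs $(k,\deg F)$ violating \eqref{eq-slope}.

Fix one such pair. The moduli space of stable bundles with these invariants has dimension $k^2u+1$, and it has a universal family locally in the \'etale topology. So all these bundles occur in a family parametrized by a scheme of finite type and dimension $k^2u+1$. The set of $L$ such that $\pi_*L$ receives a non-zero map from one of them is constructible. If it were dense, Proposition \ref{prop-moduli} would give
$$N\big(\mu(E)-\mu(F)\big)\ge Nu-k^2u-\frac{k-1}2,$$
contrary to the choice of the pair. Removing the closures of these finitely many sets proves the theorem for $r=1$.

For arbitrary $r$, let $q:Y'\to Y$ be the connected cyclic \'etale cover defined by a line bundle of order $r$. For $L\in\Pic^d(Y')$, the bundle $q_*L$ has rank $r$ and degree $d$. By the first case, applied to the cover $\pi\circ q$ of degree $N$, the bundle $\pi_*(q_*L)$ satisfies \eqref{eq-slope} when $L$ is general. The inequalities \eqref{eq-slope} are lower bounds for the Segre invariants of $\pi_*V$. Hence they define a non-empty open substack of the stack of bundles of rank $r$ and degree $d$ on $Y$. This stack is irreducible and, since $\gamma\ge2$, the stable bundles are dense in it. The theorem follows.
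\end{proof}

\begin{corollary}\label{cor-segre}
Let $E$ be as in Theorem \ref{th-slope}, let $0<k<N$ and set
$$b_k:=k^2(k-1)u+\binom k2.$$
Then $s_k(E)$ equals the $k$-th Segre invariant of a general bundle of rank $N$ and degree $\deg E$, unless
\begin{equation}\label{eq-exceptional}
k\deg E+k^2u+i\equiv0\pmod N\quad\text{for some }1\le i\le b_k.
\end{equation}
At most $b_k$ residue classes of $d$ modulo $N$ satisfy \eqref{eq-exceptional}.
\end{corollary}

\begin{proof}
Multiplying \eqref{eq-slope} by $kN$ gives
$$s_k(E)\ge k(N-k^2)u-\binom k2=k(N-k)u-b_k.$$
Recall that $s_k(E)\equiv k\deg E$ modulo $N$. If $s_k(E)\ge k(N-k)u$, then $s_k(E)$ takes the general value by Theorem \ref{th-hirschowitz}. Otherwise $s_k(E)=k(N-k)u-i$ with $1\le i\le b_k$, and reduction modulo $N$ gives \eqref{eq-exceptional}.

By \eqref{eq-degree}, the difference $\deg E-d$ does not depend on $d$. Let $\delta:=\gcd(k,N)$. For a given $i$, the congruence \eqref{eq-exceptional} has $\delta$ solutions $d$ modulo $N$ if $\delta$ divides $i$, and none otherwise. So there are at most $\delta\lfloor b_k/\delta\rfloor\le b_k$ solutions in total.
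\end{proof}

\section{The rank of a destabilizing subbundle}\label{section-destabilizing}

We keep the notation of Section \ref{section-segre}. Let $E=\pi_*V$, where $V$ is general enough for Theorem \ref{th-slope} to apply to both $E$ and $E^*$. This is possible by \eqref{eq-duality}. If $F\subset E$ is destabilizing of rank $k$, then $(E/F)^*\subset E^*$ is destabilizing of rank $N-k$. Thus statements about coranks follow from statements about ranks.

\subsection{A Diophantine condition on the slope}

Every positive integer $m$ satisfies $(m-1)/2\le m^2/8\le um^2/8$. Hence Theorem \ref{th-slope} shows that every proper subbundle $S\subset E$ of rank $m\ge1$ satisfies
\begin{equation}\label{eq-simplified}
\mu(S)\le\mu(E)-u+\frac{9um^2}{8N}.
\end{equation}

\begin{lemma}\label{lemma-interval}
Assume that $E$ has a destabilizing subbundle $F$ of rank $k$. Then $N\le\frac98k^2$. Moreover, for $1\le m\le k$ there is no $x\in\frac1m\Z$ such that
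$$\frac{9um^2}{8N}<x-\mu(E)\le\frac{um}{k}.$$
\end{lemma}

\begin{proof}
The first assertion is \eqref{eq-simplified} for $S=F$. Suppose that such an $x$ exists. Since $\mu(F)\ge\mu(E)$, the integer $e:=m(x-u)$ satisfies \eqref{eq-hirschowitz}. So $F$ has a subbundle $S$ of rank $m$ with
$$\mu(S)\ge x-u>\mu(E)-u+\frac{9um^2}{8N}.$$
This contradicts \eqref{eq-simplified}.
\end{proof}

\subsection{A bound in every degree}

\begin{theorem}\label{th-all-degrees}
If $E$ has a destabilizing subbundle of rank $k$, then
$$\min(k,N-k)>\frac13\,(uN^2)^{1/3}.$$
\end{theorem}

\begin{proof}
Replacing $E$ by its dual, we may assume that $k\le N/2$. Set
$$m:=\Big\lfloor\frac N{2k}\Big\rfloor\quad\text{and}\quad t:=\frac{mk}N.$$
Then $m\ge1$ and $\frac14<t\le\frac12$. Also $m\le k$, because $N\le\frac98k^2$. The half-open interval in Lemma \ref{lemma-interval} has length
$$\frac{um}k-\frac{9um^2}{8N}=\frac{uN}{k^2}\,t\Big(1-\frac{9t}8\Big)\ge\frac{23\,uN}{128\,k^2}.$$
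Here we use that the concave function $t(1-9t/8)$ takes the values $23/128$ and $28/128$ at $t=1/4$ and $t=1/2$. The interval misses a coset of $\frac1m\Z$, so its length is less than $1/m<4k/N$. Therefore
$$k^3>\frac{23}{512}\,uN^2>\frac{uN^2}{27},$$
as required.
\end{proof}

\subsection{A bound in most degrees}

The proof of Theorem \ref{th-all-degrees} uses a single denominator $m$. Using all the denominators up to a given size improves the bound, unless $\mu(E)$ lies near a rational number with small denominator.

\begin{theorem}\label{th-most-degrees}
Fix $\pi$ and $r$, and let $K$ be an integer with $1\le K\le N/8$. There is a set of at most $16000\,K^4/(uN^2)$ residue classes modulo $N$ such that, if $d$ lies in none of them, then $E$ has no destabilizing subbundle of rank or corank at most $K$.
\end{theorem}

\begin{proof}
Set
$$M:=\Big\lfloor\frac N{4K}\Big\rfloor,\qquad\alpha:=\frac{9uM}{32K},\qquad\lambda:=\frac{7uM}{32K}.$$
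Since $N\ge8K$, we have $M\ge2$, $M>N/(6K)$ and $N\lambda>1$.

Suppose that $E$ has a destabilizing subbundle of rank $k\le K$. We claim that the interval
$$J:=\big(\mu(E)+\alpha,\ \mu(E)+\alpha+\lambda\big]$$
contains no rational number with denominator at most $M$. Indeed, such a number lies in $\frac1m\Z$ for some $m$ with $M/2<m\le M$. For this $m$,
$$\frac{9um^2}{8N}\le\alpha\qquad\text{and}\qquad\alpha+\lambda=\frac{uM}{2K}\le\frac{um}k.$$
Moreover $m\le N/(4k)\le k$, because $N\le\frac98k^2$. The claim follows from Lemma \ref{lemma-interval}.

Therefore $J$ lies between two consecutive fractions of the Farey sequence of order $M$, extended periodically to the real line. Let $q\le q'$ be their denominators. The gap between them has length $1/(qq')$, and $q+q'>M$. Hence $q'>M/2$ and
$$\lambda\le\frac1{qq'}\le\frac2{qM}.$$
In particular $q\le2/(M\lambda)$. Modulo $\Z$ there are at most $q$ fractions with denominator $q$, and each of them is an endpoint of two gaps. So the gaps which can contain $J$ have total length, modulo $\Z$, at most
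$$\sum_{1\le q\le2/(M\lambda)}2q\cdot\frac2{qM}\le\frac8{M^2\lambda}.$$

By \eqref{eq-degree}, the slope $\mu(E)$ runs once through $\frac1N\Z/\Z$ as $d$ runs through the classes modulo $N$. For $J$ to lie in a given gap of length $\ell$, its left endpoint must lie in an interval of length $\ell-\lambda$. This happens for at most $N(\ell-\lambda)+1\le N\ell$ classes. Thus the number of classes for which $E$ can have a destabilizing subbundle of rank at most $K$ does not exceed
$$\frac{8N}{M^2\lambda}=\frac{256\,NK}{7uM^3}\le\frac{256\cdot216}{7}\cdot\frac{K^4}{uN^2}<\frac{8000\,K^4}{uN^2}.$$
The same count applies to $E^*$, and the theorem follows by adding the two.
\end{proof}

\begin{remark}
The interval in Lemma \ref{lemma-interval} is empty when $km\ge N$. For a subbundle whose rank is comparable to $N$, only boundedly many denominators $m$ are therefore available. This is why the argument does not prove Beauville's conjecture. The loss is the term $k^2/N$ in \eqref{eq-slope}, where the bound for a general bundle has $k/N$.
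\end{remark}

\end{document}
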